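# Invariant ccc ideals on all Polish groups, and problems of Balcerzak, Rosłanowski and Shelah

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balcerzak, Rosłanowski and Shelah found a continuous function on the Cantor group none of whose fibers is covered by countably many Borel sets having perfectly many disjoint translates. We show that every uncountable Polish group carries a continuous function onto $[0,1]$ each of whose fibers is positive for some left-invariant ccc σ-ideal. Every such group also carries $2^{\mathfrak c}$ pairwise orthogonal ideals of this kind. On the Cantor set and on separable Banach spaces, translations can be replaced by all bi-Hölder homeomorphisms. We also settle the two questions on the implication (B)⇒(M) left open in their paper: this implication is independent of ZFC, with or without invariance.

## 1. Introduction

Unless stated otherwise, ideals are proper and contain all singletons. An ideal is *Borel* if it has a Borel base. Sets outside the ideal are *positive*, and the ideal is *ccc* if every disjoint family of positive Borel sets is countable. An ideal *concentrates* on a set if it contains the complement of that set. Two ideals are *orthogonal* if they concentrate on disjoint sets.

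Following [Ba, BRS], consider these properties of an ideal on a Polish space $X$.

- **(B)** There are $\mathfrak c$ pairwise disjoint positive Borel sets.
- **(M)** There is a Borel map $X\to2^\omega$ all of whose fibers are positive.
- **(M\*)** There is a Borel map $X\to 2^\omega$ each of whose fibers has positive intersection with every nonempty open set.
- **(D)** (For an invariant ideal on a group.) Some positive Borel set has perfectly many pairwise disjoint translates.

For a Polish group $G$, let $I_0(G)$ be the σ-ideal generated by the Borel sets with perfectly many pairwise disjoint left translates. For a group $\Gamma$ of homeomorphisms of $X$, let $I_{ccc}(X,\Gamma)$ be generated by the Borel sets that belong to every $\Gamma$-invariant ccc σ-ideal. We write $I_{ccc}(G)$ in the case of left translations. Clearly $I_0(G)\subseteq I_{ccc}(G)$, and neither ideal has (D).

### Previous results

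The main theorem of [BRS], Theorem 2.1, gives a continuous map $2^\omega\to2^\omega$ with no fiber in $I_0(2^\omega)$. Hence (M) does not imply (D). The strongest later results I know are these.

- Solecki [So] proved a Fubini theorem for $I_0$ and derived a generalization of the theorem. As I recall it, the generalization concerns infinite products of locally compact groups.
- Zakrzewski [Z1] proved that the larger ideal $I_{ccc}(2^\omega)$ has (M).
- Zakrzewski [Z2] constructed an uncountable family of pairwise orthogonal translation-invariant ccc σ-ideals on $2^\omega$.

My account of these three papers rests on their abstracts and on memory. No proof below uses them.

Fremlin (see [Ba]) showed that consistently (B) does not imply (M). In [BRS] it is shown that consistently (B) implies (M) for Borel ideals with a $\Pi^1_3$ definition. Becker [Be] gave a definable ZFC example with neither ccc nor (M). Problems 1.2(2) and 1.2(3) of [BRS] ask whether (B)⇒(M) can consistently fail for an *invariant* ideal, and whether ZFC proves that it fails for some ideal. I know of no earlier solution to either.

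### New results

Let $X$ be a nonempty Polish space and $\Gamma$ a group of homeomorphisms of $X$. Call $(X,\Gamma)$ *admissible* if there is a compatible metric $d$, **not necessarily complete**, such that:

- **(A1)** for all $r>0$ and $n$ there is $c>0$ such that every ball of radius $r$ contains $n$ points at mutual distances at least $c$;
- **(A2)** $\Gamma$ is a countable union of uniformly equicontinuous families.

If $X$ has no isolated points, (A1) holds whenever $d$ is totally bounded or its isometry group is transitive. So the following pairs are admissible.

1. Any uncountable Polish group with its left translations. Use a left-invariant metric.
2. Any uncountable Polish group with its two-sided translations, provided it has a compatible bi-invariant metric or is locally compact. In the locally compact, noncompact case, use a metric of the one-point compactification, on which the σ-compact group $G\times G$ acts continuously.
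3. Any nonempty perfect compact metric space, or nonzero separable Banach space, with all homeomorphisms that are bi-Hölder for $\min(d,1)$.

**Theorem 1.** *Let $(X,\Gamma)$ be admissible. There are $\Gamma$-invariant ccc Borel σ-ideals $J_t$ $(t\in2^\omega)$ containing no nonempty open set, a Borel map $f:X\to2^\omega$, and a closed set $H\subseteq X$ such that:*

1. *$J_t$ concentrates on $f^{-1}(t)$ for every $t$;*
2. *$f|H$ is continuous, and $H\cap f^{-1}(t)\notin J_t$ for every $t$.*

*Moreover, there are $2^{\mathfrak c}$ pairwise orthogonal $\Gamma$-invariant ccc Borel σ-ideals on $X$.*

The number $2^{\mathfrak c}$ is optimal, since there are only $\mathfrak c$ Borel sets.

**Corollary 2.** *If $(X,\Gamma)$ is admissible, then $I_{ccc}(X,\Gamma)$ has* (M\*), *and some continuous map $X\to[0,1]$ has no fiber in $I_{ccc}(X,\Gamma)$. If $X$ is zero-dimensional, $[0,1]$ can be replaced by $2^\omega$. In particular, these conclusions hold for $I_{ccc}(G)$ and $I_0(G)$ in every uncountable Polish group $G$.*

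*Proof.* The map $f$ witnesses (M\*). For the continuous map, compose $f|H$ with a continuous surjection $2^\omega\to[0,1]$ and apply Tietze's theorem. In the zero-dimensional case, compose $f|H$ with a retraction of $X$ onto $H$ [Ke, 7.3]. ∎

Thus no product structure, commutativity or local compactness is needed. Even on $2^\omega$, Theorem 1 goes beyond the results listed above, both in the group of symmetries and in the number of ideals.

**Theorem 3.** *Let $G$ be an uncountable Polish group.*

1. *If $\operatorname{cov}(\mathcal M)=\mathfrak c$ (for example, under CH or MA), some left-invariant Borel σ-ideal on $G$ has* (B) *but not* (M).
2. *In ZFC, some left-invariant Borel σ-ideal on $G$ has neither ccc nor* (M).
3. *Under $\mathrm{CPA}_{\rm prism}$, which holds in the iterated Sacks model,* (B) *implies* (M) *for every ideal on every Polish space.*

So Problem 1.2(2) of [BRS] has a positive answer and, if ZFC is consistent, Problem 1.2(3) has a negative answer. Part 3 needs no definability assumption.

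**Theorem 4.** *A left-invariant σ-ideal on a Polish group that has* (M) *also has* (M\*).

This was proved for $\mathbb R$ in [BRS, Theorem 6.2], where the case of general Polish groups was left open.

## 2. Two metric lemmas

In Sections 2 and 3, fix an admissible pair $(X,\Gamma)$ with its metric $d$. The notation $B(x,r)$ means an open ball in $X$.

Write $\Gamma=\bigcup_{n\ge1}\Gamma_n$ as an increasing union of uniformly equicontinuous sets containing the identity. Replacing $\Gamma_n$ by $\Gamma_n\cap\Gamma_n^{-1}$, we may assume that they are symmetric. Write $a\prec_n b$ if $0<a\le b$ and
$$d(x,y)<a\ \Longrightarrow\ d(gx,gy)<b\qquad(g\in\Gamma_n).$$
Given $b>0$, this holds for all small enough $a$. By symmetry of $\Gamma_n$, it also gives $d(x,y)\ge b\Rightarrow d(gx,gy)\ge a$.

Call $A\subseteq X$ *$(r,s)$-thick* if for every $x$ there is $y$ with $B(y,s)\subseteq B(x,r)\cap A$. The intersection of an $(r,s)$-thick set with an $(s,s')$-thick set is $(r,s')$-thick.

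The next lemma replaces the finite counting argument of [BRS, Lemma 2.2].

**Lemma 5.** *For all $n\ge1$ and $r>0$ there are $s>0$ and disjoint closed sets $C^0,C^1$ such that $\bigcap_{g\in F}gC^i$ is $(r,s)$-thick whenever $i<2$, $F\subseteq\Gamma_n$ and $|F|\le n$.*

*Proof.* We first prove an asymmetric statement.

*Claim. For every $r>0$ there are $s>0$ and disjoint closed sets $A,A'$ such that the sets $gA$ $(g\in\Gamma_n)$ and $\bigcap_{g\in F}gA'$ $(F\subseteq\Gamma_n,\ |F|\le n)$ are all $(r,s)$-thick.*

Choose $a\prec_n r/2$ and $b\prec_n a$. Let $N$ be a maximal set of points at mutual distances at least $a$. For $g\in\Gamma_n$, the set $gN$ meets every ball of radius $r/2$, and its points are at mutual distances at least $b$.

By (A1), choose $0<c\le b/4$ so that each ball of radius $b/4$ contains $n+1$ points at mutual distances at least $2c$. Choose $e,s$ with $2e\prec_n c/2$ and $s\prec_n e$. Put
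$$A=\{z:d(z,N)\le e\},\qquad A'=\{z:d(z,N)\ge2e\}.$$

Given $x$ and $g$, take $y\in gN\cap B(x,r/2)$. Then $B(y,s)\subseteq B(x,r)\cap gA$.

Given $x$ and $F$, take $y_0,\dots,y_n\in B(x,b/4)$ at mutual distances at least $2c$. For each $g\in F$, the ball $B(x,b/2)$ contains at most one point of $gN$. Hence $d(y_i,gN)<c$ for at most one $i$. So some $y=y_i$ has $d(y,gN)\ge c$ for all $g\in F$. If $z\in B(y,s)$ and $g\in F$, then $d(z,gN)\ge c/2$, and therefore $d(g^{-1}z,N)\ge2e$. Thus $B(y,s)\subseteq B(x,r)\cap\bigcap_{g\in F}gA'$. This proves the claim.

Now put $a_0=r$. For $m<n$, apply the claim to $a_m$, obtaining $a_{m+1},A_m,A'_m$. Let
$$s=a_n,\qquad C^0=\bigcup_{m<n}A_m,\qquad C^1=\bigcap_{m<n}A'_m.$$
These sets are closed and disjoint. If $F\subseteq\{g_0,\dots,g_{n-1}\}\subseteq\Gamma_n$, then
$$\bigcap_{g\in F}gC^0\supseteq\bigcap_{m<n}g_mA_m,\qquad \bigcap_{g\in F}gC^1=\bigcap_{m<n}\bigcap_{g\in F}gA'_m.$$
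On each right-hand side the $m$-th term is $(a_m,a_{m+1})$-thick. So both sets are $(r,s)$-thick. ∎

A left-invariant metric on a Polish group need not be complete. The next lemma will keep our limits inside $X$. Let $\hat X$ be the completion of $(X,d)$, and put $d(w,\emptyset)=\infty$.

**Lemma 6.** *There are open sets $R_l\subseteq X$, labels $j_l\in\omega$ and numbers $\varepsilon_l>0$, for $l\ge1$, such that:*

*(a) for every $j\in\omega$, the sets $R_l$ with $j_l=j$ cover $X$;*

*(b) if $w\in\hat X$ and $d(w,R_l)<\varepsilon_l$ for infinitely many $l$, then $w\in X$.*

*Proof.* Since $X$ is Polish, $X=\bigcap_jO_j$ for a decreasing sequence of open subsets of $\hat X$. The functions $\rho_j(w)=\min\{1,d(w,\hat X\setminus O_j)\}$ are 1-Lipschitz and positive on $X$. Enumerate $\omega\times\omega$ without repetitions as $(j_l,m_l)_{l\ge1}$. Put
$$R_l=\{x\in X:2^{-m_l-1}<\rho_{j_l}(x)<2^{-m_l+1}\},\qquad\varepsilon_l=2^{-m_l-2}.$$
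Then (a) is clear.

If $d(w,R_l)<\varepsilon_l$, then $2^{-m_l-2}<\rho_{j_l}(w)<2^{-m_l+2}$. For a fixed label this happens for only finitely many $l$. So the hypothesis of (b) gives $\rho_j(w)>0$ for infinitely many $j$, and hence $w\in X$. ∎

## 3. Proof of Theorem 1

The conditions used below are modelled on eventually different forcing. For related constructions of ccc ideals on the Cantor space, see [RS].

### 3.1. Conditions

Fix a countable dense set $Q\subseteq X$. Recursively choose $r_l,s_l,C_l^0,C_l^1$ for $l\ge1$ so that:

- **(i)** $r_l\le2^{-l}$ and $2r_l\prec_l\varepsilon_l/2$;
- **(ii)** $s_l,C_l^0,C_l^1$ are given by Lemma 5 for $n=l$ and $r=r_l$;
- **(iii)** $r_{l+1}\le r_l$, $r_{l+1}\prec_l s_l$, and every ball of radius $s_l$ contains two balls of radius $r_{l+1}$ with centres in $Q$ and disjoint closures.

By (A1) and (A2), all sufficiently small $r_{l+1}$ meet these requirements.

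For $j\in\omega$ and $i<2$, put
$$D_j^i=\bigcap_{l:\,j_l=j}\big(C_l^i\cup(X\setminus R_l)\big).$$
These sets are closed, and $D_j^0\cap D_j^1=\emptyset$ by Lemma 6(a).

Let $\varphi$ be a partial function from $\omega$ to $2$. Put $E_l^\varphi=C_l^{\varphi(j_l)}\cup(X\setminus R_l)$ if $j_l\in\operatorname{dom}\varphi$, and $E_l^\varphi=X$ otherwise. Define
$$H_\varphi=\bigcap_{l}E_l^\varphi=\bigcap_{j\in\operatorname{dom}\varphi}D_j^{\varphi(j)},$$
$$Z_\varphi=\{x: x\in D_j^{\varphi(j)}\text{ for all but finitely many }j\in\operatorname{dom}\varphi\}.$$

A *$\varphi$-condition* is a tuple $p=(x,k,F,\varphi)$ with $x\in X$, $k\ge1$, $F\subseteq\Gamma_k$ and $|F|\le k$. It determines the closed set
$$[p]=\overline{B(x,r_k)}\cap\bigcap_{l\ge k}\ \bigcap_{g\in F}gE_l^\varphi,$$
where the closure is taken in $X$. By (ii), there is $y$ with
$$B(y,s_k)\subseteq B(x,r_k)\cap\bigcap_{g\in F}gE_k^\varphi.\tag{1}$$
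Call $p'=(x',k+1,F,\varphi)$ a *successor* of $p$ if $B(x',r_{k+1})$ is contained in the right-hand side of (1). Then $[p']\subseteq[p]$. By (iii), every condition has two successors $p',p''$ with centres in $Q$ and $[p']\cap[p'']=\emptyset$.

**Lemma 7.** *Let $p$ be a $\varphi$-condition.*

*(a) For each $h\in\Gamma$ there is a $\varphi$-condition $q$ with $[q]\subseteq h[p]$.*

*(b) There is $z\in[p]$ such that, for every neighbourhood $U$ of $z$, some $\varphi$-condition $q$ has $[q]\subseteq[p]\cap U$.*

*Proof.* Let $p=(x,k,F,\varphi)$.

(a) Passing repeatedly to successors, assume that $\{h\}\cup hF\subseteq\Gamma_k$. Take $y$ as in (1). By (iii), $B(hy,r_{k+1})\subseteq hB(y,s_k)$. So $q=(hy,k+1,hF,\varphi)$ works.

(b) Define a chain of successors $p_l=(x_l,l,F,\varphi)$ for $l\ge k$, starting with $p_k=p$.

- If $B(x_l,r_l)$ misses $gR_l$ for every $g\in F$, put $x_{l+1}=x_l$. This gives a successor, because $X\setminus R_l\subseteq E_l^\varphi$.
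- Otherwise take any successor.

For $m\ge l$ we have $x_m\in B(x_l,r_l)$, so $(x_m)$ is Cauchy. We show that it converges in $X$.

If the second case occurs only finitely often, the sequence is eventually constant. Otherwise there is one $g\in F$ such that $B(x_l,r_l)$ meets $gR_l$ for infinitely many $l$. Since $g^{-1}$ is uniformly continuous, $g^{-1}x_m$ converges to some $w\in\hat X$. For each of these $l$, choose $u\in R_l$ with $gu\in B(x_l,r_l)$. For $m\ge l$ we have $d(x_m,gu)<2r_l$, so $d(g^{-1}x_m,u)<\varepsilon_l/2$ by (i). Hence $d(w,R_l)<\varepsilon_l$. Lemma 6(b) gives $w\in X$, and so $x_m\to gw\in X$.

The limit $z$ lies in every $\overline{B(x_l,r_l)}$, and therefore in $[p]$. Each neighbourhood of $z$ contains $[p_l]$ for large $l$. ∎

### 3.2. Ideals

**Proposition 8.** *Let $\Phi$ be a nonempty family of partial functions from $\omega$ to $2$. Suppose that in every $\omega_1$-sequence from $\Phi$, two terms have a common extension in $\Phi$. Then there is a $\Gamma$-invariant ccc Borel σ-ideal $J_\Phi$ such that:*

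*(a) all nonempty open sets and all sets $H_\varphi$ $(\varphi\in\Phi)$ are positive;*

*(b) $J_\Phi$ concentrates on $Z_\psi$ whenever each $\varphi\in\Phi$ has an extension $\varphi'\in\Phi$ with $\psi\setminus\varphi'$ finite.*

*Proof.* Let $\mathcal K$ be the family of closed subsets of $X$ that contain $[p]$ for some $\varphi$-condition $p$ with $\varphi\in\Phi$. By Lemma 7, $\mathcal K$ is $\Gamma$-invariant and its members are nonempty. Fix also a compatible *complete* metric on $X$. By Lemma 7(b), each member of $\mathcal K$ contains members of arbitrarily small diameter in this metric.

We claim:
$$\text{in every $\omega_1$-sequence from $\mathcal K$, two terms contain a common member of $\mathcal K$.}\tag{2}$$
Indeed, passing to successors, find inside each term a set $[(x,k,F,\varphi)]$ with $x\in Q$, $2|F|\le k$ and $\varphi\in\Phi$. Uncountably many terms share the same $x$ and $k$. Among them are two, with data $F,\varphi$ and $F',\varphi'$, such that $\varphi,\varphi'$ have a common extension $\chi\in\Phi$. Both terms contain $[(x,k,F\cup F',\chi)]$.

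*Definition of the ideal.* Give $\mathcal K$ the discrete topology. Let $Y\subseteq\mathcal K^\omega$ be the closed set of sequences $K_0\supseteq K_1\supseteq\cdots$. It is completely metrizable, hence a Baire space. Its basic open sets are the sets $N_\sigma$ of sequences beginning with a given nonempty finite decreasing sequence $\sigma$.

Let $Y_0$ consist of those $y=(K_n)\in Y$ for which there is a point $\pi(y)\in X$ each of whose neighbourhoods contains some $K_n$. That point is unique and belongs to every $K_n$. It follows that $\pi:Y_0\to X$ is continuous.

The set $Y_0$ is comeager, since it contains the dense $G_\delta$ set of sequences whose diameters in the complete metric tend to $0$. So $\pi^{-1}(A)$ has the Baire property in $Y$ for each Borel $A\subseteq X$. Let $J_\Phi$ consist of the subsets of those Borel sets $A$ for which $\pi^{-1}(A)$ is meager.

*Basic properties.* The group $\Gamma$ acts on $Y$ by homeomorphisms preserving $Y_0$, and $\pi$ is equivariant. So $J_\Phi$ is invariant. Each $K\in\mathcal K$ is positive, because $\pi^{-1}(K)\supseteq N_{\langle K\rangle}\cap Y_0$. Moreover, for Borel $A$:
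$$\text{if each member of $\mathcal K$ contains a member disjoint from $A$, then $A\in J_\Phi$.}\tag{3}$$
Indeed, $\pi^{-1}(A)$ is then nowhere dense. Each member of $\mathcal K$ contains two disjoint members, so (3) puts all singletons in $J_\Phi$.

*The ccc.* If $A$ is a positive Borel set, $\pi^{-1}(A)$ is comeager in some $N_\sigma$. Let $K_A$ be the last term of $\sigma$. For $K\in\mathcal K$ with $K\subseteq K_A$, the map $y\mapsto\sigma^\frown y$ is a homeomorphism from $N_{\langle K\rangle}$ onto $N_{\sigma^\frown K}$. It preserves membership in $Y_0$ and the value of $\pi$. Hence $\pi^{-1}(A)$ is comeager in $N_{\langle K\rangle}$. So if $A,A'$ are disjoint positive Borel sets, $K_A$ and $K_{A'}$ contain no common member of $\mathcal K$. The ccc follows from (2).

*Proof of (a).* The set $H_\varphi$ contains $[(x,1,\{\mathrm{id}\},\varphi)]$ for any $x$. A neighbourhood of $x$ contains $[(x,k,\emptyset,\varphi)]$ for large $k$.

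*Proof of (b).* Each $K\in\mathcal K$ contains some $[(x,k,F,\varphi)]$ with $|F|<k$ and $\varphi\in\Phi$. Take $\varphi'$ as in (b), and put $q=(x,k,F\cup\{\mathrm{id}\},\varphi')$. Every point of $[q]$ lies in $D_j^{\varphi'(j)}$ for all $j\in\operatorname{dom}\varphi'\setminus\{j_1,\dots,j_{k-1}\}$. So $[q]\subseteq K\cap Z_\psi$. Now apply (3) to $X\setminus Z_\psi$. ∎

### 3.3. Conclusion of the proof

Fix $b:\omega\to\omega$ taking every value infinitely often, and let $J_t=J_{\{t\circ b\}}$. Define the Borel map $f$ by
$$f(x)(n)=1\iff x\in D_j^1\text{ for all but finitely many }j\in b^{-1}(n).$$
Then $Z_{t\circ b}\subseteq f^{-1}(t)$, so $J_t$ concentrates on $f^{-1}(t)$.

Put $P_n^i=\bigcap_{b(j)=n}D_j^i$ and $H=\bigcap_n(P_n^0\cup P_n^1)$. The sets $P_n^0,P_n^1$ are closed and disjoint. For $x\in H$ we have $f(x)(n)=i$ exactly when $x\in P_n^i$. Therefore $H$ is closed, $f|H$ is continuous, and $H\cap f^{-1}(t)=H_{t\circ b}\notin J_t$.

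For the last assertion, identify the set $\omega$ of labels with $2^{<\omega}$. Fix an arbitrary function $\theta:2^\omega\to2$. For $\xi\in2^\omega$, let $\psi_\xi^\theta$ have domain $\{\xi|n:n\in\omega\}$ and constant value $\theta(\xi)$. Let $\Phi_\theta$ consist of the partial functions whose graphs differ by a finite set from $\bigcup_{\xi\in S}\psi_\xi^\theta$, for some finite $S\subseteq2^\omega$.

For $\varphi\in\Phi_\theta$ with such an $S$, choose $n$ so that the nodes $\xi|n$ $(\xi\in S)$ are distinct and the finite difference involves only nodes of length less than $n$. Attach to $\varphi$ the data
$$n,\qquad\varphi|2^{<n},\qquad\{(\xi|n,\theta(\xi)):\xi\in S\}.$$
There are countably many possible data. If two members have the same data, their union is a function and belongs to $\Phi_\theta$. So Proposition 8 applies.

For each $\xi$, every member of $\Phi_\theta$ extends within $\Phi_\theta$ to contain a tail of $\psi_\xi^\theta$. Thus $J_{\Phi_\theta}$ concentrates on every $Z_{\psi_\xi^\theta}$. If $\theta(\xi)\ne\theta'(\xi)$, then $Z_{\psi_\xi^\theta}\cap Z_{\psi_\xi^{\theta'}}=\emptyset$. Hence the $2^{\mathfrak c}$ ideals $J_{\Phi_\theta}$ are pairwise orthogonal. ∎

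**Remark.** Hypothesis (A2) cannot be dropped. Every homeomorphism between closed nowhere dense subsets of $2^\omega$ extends to a homeomorphism of $2^\omega$ [KR]. So every nonempty closed nowhere dense set has $\mathfrak c$ disjoint images under $\operatorname{Homeo}(2^\omega)$. A ccc Borel σ-ideal invariant under this group therefore contains all meager sets. It contains no nonempty open set, so it is the meager ideal.

I do not know whether Theorem 1 holds for two-sided translations in every uncountable Polish group.

## 4. Invariant ideals with (B) but without (M)

Given an ideal $I$, call a Borel set $A$ *rich* if some Borel map $A\to2^\omega$ has no fiber in $I$. We use a standard diagonal argument. It needs only that $I$ is closed under subsets.

**Lemma 9.** *Let $g_n:A_n\to2^\omega$ be Borel maps on Borel sets. Suppose that for each $y$ there is $n$ with $g_n^{-1}(y)\notin I$. Then some $A_n$ is rich.*

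*Proof.* Identify the range with $(2^\omega)^\omega$, with projections $\pi_n$. If no $A_n$ is rich, choose $y_n$ with $(\pi_n\circ g_n)^{-1}(y_n)\in I$. Then $y=(y_n)_n$ contradicts the hypothesis. ∎

Fix an uncountable Polish group $G$. We need a second family of ideals, depending on the parameter in a Borel way. We obtain it from mixed category–measure products. The use of Fubini arguments in this subject goes back to [So].

**Proposition 10.** *There are left-invariant ccc Borel σ-ideals $L_t$ $(t\in2^\omega)$ on $G$ and a Borel map $u:G\to2^\omega$ such that:*

*(a) $L_t$ concentrates on $u^{-1}(t)$;*

*(b) for each Borel $g:G\to2^\omega$, the set $\{(t,y):g^{-1}(y)\notin L_t\}$ is Borel.*

*Proof.* The relation $xy^{-1}=zw^{-1}$ is closed and nowhere dense in $G^4$. By Mycielski's theorem [Ke, 19.1], there is a Cantor set $K\subseteq G$ in which no four distinct points satisfy it.

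Fix a homeomorphism $\kappa:2^\omega\times2^\omega\to K$. Let $\mu_t$ be the image of the coin-tossing measure under $\kappa(t,\cdot)$. For $\sigma\in2^{<\omega}$, put $K_\sigma=\{\kappa(t,v):t\supseteq\sigma,\ v\in2^\omega\}$. Let $L_t$ be generated by the Borel sets $A$ such that
$$\mu_t(c^{-1}A)=0\quad\text{for comeager many }c\in G.$$

This is a proper left-invariant σ-ideal containing all singletons. Measure and category quantifiers preserve Borelness [Ke, 17.25 and 16.1], which gives (b).

For each positive Borel set $A$ there are $n\ge1$ and a nonempty set $U$ from a fixed countable base such that $\mu_t(c^{-1}A)>1/n$ for comeager many $c\in U$. Fewer than $n$ disjoint sets can share the pair $(n,U)$. So $L_t$ is ccc.

*Claim. For all $\sigma$ and $\eta>0$ there is an open neighbourhood $V$ of $1$ such that $\mu_t(gK_\sigma V)\le\eta$ for all $g\in G$ and all $t\not\supseteq\sigma$.*

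Fix a compatible metric on $G$. Since $\kappa^{-1}$ is uniformly continuous, there is $\delta>0$ such that Borel subsets of $K$ of diameter at most $\delta$ have $\mu_t$-measure at most $\eta$ for all $t$. It suffices to find $V$ for which all sets $gK_\sigma V\cap(K\setminus K_\sigma)$ have diameter at most $\delta$.

Suppose there is no such $V$. Then there are points
$$x_n=g_ny_nv_n,\qquad z_n=g_nw_nv_n'$$
of $K\setminus K_\sigma$ at distance greater than $\delta$, with $y_n,w_n\in K_\sigma$ and $v_n,v_n'\to1$. Both $K_\sigma$ and $K\setminus K_\sigma$ are compact. Along a subsequence we get limits $x\ne z$ in $K\setminus K_\sigma$ and $y,w\in K_\sigma$, with $xy^{-1}=\lim g_n=zw^{-1}$. Then $y\ne w$, contradicting the choice of $K$. This proves the claim.

Let $V_\sigma$ be given by the claim for $\eta=4^{-|\sigma|}/(|\sigma|+1)$. Let $(q_j)$ be a dense sequence in $G$, and put
$$O_\sigma=\bigcup_{j\le|\sigma|}q_jK_\sigma V_\sigma,\qquad\Sigma(x)=\{\sigma:x\in O_\sigma\}.$$
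Let $u(x)(n)=1$ exactly when infinitely many $\sigma\in\Sigma(x)$ have $|\sigma|>n$ and $\sigma(n)=1$. The map $u$ is Borel.

Fix $t$. For every $c\in G$,
$$\sum_{\sigma\not\subseteq t}\mu_t(c^{-1}O_\sigma)\le\sum_k2^k4^{-k}<\infty.$$
By the Borel–Cantelli lemma, for $\mu_t$-almost every $v$, all but finitely many members of $\Sigma(cv)$ are initial segments of $t$.

On the other hand, the set $\{c:cK_{t|k}\subseteq O_{t|k}\}$ is open and contains $q_0,\dots,q_k$. So comeager many $c$ belong to infinitely many of these sets. For such $c$, the set $\Sigma(cv)$ is infinite for $\mu_t$-almost every $v$. Thus, for comeager many $c$, we have $u(cv)=t$ almost surely. This is (a). ∎

**Proposition 11.** *Let $I$ be any proper σ-ideal on $2^\omega$, not necessarily containing singletons. For Borel $A\subseteq G$, put $s(A)=\{t:A\notin L_t\}$. Let $\hat I$ be generated by the Borel sets $A$ with $s(A)\in I$. Then $\hat I$ is a left-invariant Borel σ-ideal on $G$. It has* (B) *if $I$ does, and it has* (M) *if and only if $I$ does.*

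*Proof.* The operation $s$ commutes with countable unions, is unchanged by left translations, and sends singletons to $\emptyset$. Also $s(u^{-1}(C))=C$ for Borel $C\subseteq2^\omega$. This proves everything except that (M) passes from $\hat I$ to $I$.

Let $g$ witness (M) for $\hat I$. The set in Proposition 10(b) has countable vertical sections, because each $L_t$ is ccc. By the Lusin–Novikov theorem [Ke, 18.10], it is the union of the graphs of countably many Borel maps $g_n$ with Borel domains. For every $y$,
$$\bigcup_ng_n^{-1}(y)=s(g^{-1}(y))\notin I.$$
Since $I$ is a σ-ideal, Lemma 9 applies, and $I$ has (M). ∎

Thus every σ-ideal counterexample to (B)⇒(M) yields an invariant one on every uncountable Polish group.

**Proof of Theorem 3, parts 1 and 2.** For uncountable $S\subseteq2^\omega$, let $I_S=\{C:C\cap S=\emptyset\}$. The sets $u^{-1}(t)$, $t\in S$, are disjoint and $\hat I_S$-positive. By Proposition 11, $\hat I_S$ has (M) only if some Borel map sends $S$ onto $2^\omega$.

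Assume $\operatorname{cov}(\mathcal M)=\mathfrak c$. The usual recursion along the meager $F_\sigma$ sets gives a set $S$ of size $\mathfrak c$ that meets each meager set in fewer than $\mathfrak c$ points. Suppose a Borel map $g$ on $2^\omega$ sends $S$ onto $2^\omega\times2^\omega$. One of the disjoint Borel sets $g^{-1}(\{y\}\times2^\omega)$ is meager, yet it contains $\mathfrak c$ points of $S$. This is a contradiction. So $\hat I_S$ has (B) but not (M), proving part 1.

Under CH, part 2 follows from part 1. If CH fails, take any $S$ of size $\aleph_1$. ∎

## 5. Consistently, (B) implies (M) for all ideals

We recall the axiom of Ciesielski and Pawlikowski [CP]. Write $\mathfrak C=2^\omega$. For $0<\alpha<\omega_1$, let $\Pi_\alpha$ be the set of continuous injections $e:\mathfrak C^\alpha\to\mathfrak C^\alpha$ such that
$$e(x)|\beta=e(y)|\beta\iff x|\beta=y|\beta\qquad(\beta<\alpha).$$
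This set is closed under composition. Let $\mathbb P_\alpha$ be the family of ranges of its members.

A family $\mathcal E$ of Cantor subsets of a perfect Polish space $Y$ is *prism-dense* if, for all $\alpha$, all $P\in\mathbb P_\alpha$ and all continuous injections $h:P\to Y$, there is $P'\in\mathbb P_\alpha$ with $P'\subseteq P$ and $h[P']\in\mathcal E$.

> $\mathrm{CPA}_{\rm prism}$: $\mathfrak c=\aleph_2$, and every prism-dense family in a perfect Polish space has a subfamily of size at most $\aleph_1$ that covers all but at most $\aleph_1$ points of the space.

The axiom holds in the iterated Sacks model [CP]. We need a parametrized form of Mycielski's theorem, which is provable in ZFC.

**Lemma 12.** *Let $R\subseteq\mathfrak C^\alpha\times\mathfrak C^\alpha$ be comeager and $U\subseteq\mathfrak C^\alpha$ nonempty and open. There is $e\in\Pi_\alpha$ with range in $U$ such that $(e(x),e(y))\in R$ whenever $x_0\ne y_0$.*

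*Proof.* Work in the Polish space $C(\mathfrak C^2,\mathfrak C)^\alpha$. To an element $(e_\xi)_{\xi<\alpha}$ associate the map $e$ given by
$$e(x)_\xi=e_\xi(x_0,x_\xi).$$
Injections form a dense $G_\delta$ subset of $C(\mathfrak C^2,\mathfrak C)$. If all $e_\xi$ are injective, then $e\in\Pi_\alpha$. The requirement that $e$ has range in $U$ defines a nonempty open set.

By the Baire category theorem, it now suffices to check that, for each dense open $O\subseteq\mathfrak C^\alpha\times\mathfrak C^\alpha$ and each $n$, the requirement
$$x_0|n\ne y_0|n\ \Longrightarrow\ (e(x),e(y))\in O\tag{4}$$
defines a dense open set. It is open by compactness.

For density, fix $(e_\xi)$, a finite set $a\subseteq\alpha$, and $m\in\omega$. For $\tau\in(2^m)^a$, let $T_\tau:\mathfrak C^\alpha\to\mathfrak C^\alpha$ prefix coordinate $\xi$ by $\tau_\xi$ for each $\xi\in a$, leaving the other coordinates unchanged. These are finitely many open embeddings. So $O'=\bigcap_{\tau,\tau'}(T_\tau\times T_{\tau'})^{-1}(O)$ is dense and open.

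Choose points $z^s\in\mathfrak C^\alpha$ $(s\in2^n)$ with $(z^s,z^{s'})\in O'$ whenever $s\ne s'$. Put
$$e'_\xi(v,w)=\begin{cases}(e_\xi(v,w)|m)^\frown z_\xi^{v|n}&\text{if }\xi\in a,\\ z_\xi^{v|n}&\text{otherwise.}\end{cases}$$
For $\xi\in a$, the first $m$ digits of $e'_\xi$ agree with those of $e_\xi$. Each $e'(x)$ has the form $T_\tau(z^{x_0|n})$, so $e'$ satisfies (4). ∎

Part 3 of Theorem 3 follows at once from the next theorem. Its last step adapts Miller's proof that, in the Sacks model, every set of reals of size $\mathfrak c$ maps continuously onto $[0,1]$ ([Mi]; see also [CP]).

**Theorem 13.** *Assume $\mathrm{CPA}_{\rm prism}$. Let $\mathcal A$ be a family of $\mathfrak c$ pairwise disjoint nonempty analytic subsets of a Polish space $X$. There is a Borel map $f:X\to2^\omega$ each of whose fibers contains a member of $\mathcal A$.*

*Proof.* Let $A\subseteq\mathfrak C\times X$ be a universal analytic set. Choose $S\subseteq\mathfrak C$ so that $s\mapsto A_s$ is a bijection from $S$ onto $\mathcal A$.

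Since $|S|=\aleph_2$, the axiom implies that the family of Cantor sets disjoint from $S$ is not prism-dense. Take a witness to this and precompose it with a member of $\Pi_\alpha$ whose range is its domain. We obtain a continuous injection $h:\mathfrak C^\alpha\to\mathfrak C$ such that
$$T=h^{-1}(S)\text{ meets every member of }\mathbb P_\alpha.\tag{5}$$

The set $T$ is nonmeager in every nonempty open set $U$. Otherwise Lemma 12, applied to $U$ and to $(\mathfrak C^\alpha\setminus(T\cap U))\times\mathfrak C^\alpha$, would give a member of $\mathbb P_\alpha$ missing $T$.

Consider the coanalytic relation
$$R=\{(x,y):A_{h(x)}\cap A_{h(y)}=\emptyset\}.$$
For $x\in T$, the section $R_x$ has the Baire property and contains $T\setminus\{x\}$, so it is comeager. Hence $R$ is comeager. Indeed, otherwise $R$ would be meager in some nonempty open rectangle $U\times V$, and the Kuratowski–Ulam theorem would give $x\in T\cap U$ with $R_x$ meager in $V$.

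Apply Lemma 12 to $R$, obtaining $e$. For $n\in\omega$ and $i<2$, put
$$M_n^i=\bigcup\{A_{h(e(x))}:x\in\mathfrak C^\alpha,\ x_0(2n)=i\}.$$
The sets $M_n^0,M_n^1$ are analytic and disjoint. By Lusin's separation theorem there is a Borel map $f:X\to2^\omega$ with $f(z)(n)=i$ whenever $z\in M_n^i$.

Fix $t\in2^\omega$. The set $P_t=\{x:x_0(2n)=t(n)\text{ for all }n\}$ belongs to $\mathbb P_\alpha$, and therefore so does $e[P_t]$. By (5), some $x\in P_t$ has $h(e(x))\in S$. Then $A_{h(e(x))}$ belongs to $\mathcal A$ and is contained in $f^{-1}(t)$. ∎

## 6. Proof of Theorem 4

Let $I$ be an ideal on a Polish space. A Borel superset of a rich set is rich. By Lemma 9, a finite union of non-rich Borel sets is not rich. If $I$ is a σ-ideal, the same holds for countable unions. Since $2^\omega\cong2^\omega\times2^\omega$, each rich set splits into $\mathfrak c$ disjoint rich sets.

**Proposition 14.** *If every nonempty open set is rich, then $I$ has* (M\*).

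*Proof.* We use the standard disjoint-refinement argument. Let $(U_n)$ be a base of nonempty open sets. We choose disjoint rich sets $V_n\subseteq U_n$ so that, at every stage $n$, all the sets $U'_m=U_m\setminus\bigcup_{i<n}V_i$ are rich.

At stage $n$, split $U'_n$ into $\mathfrak c$ rich pieces. For distinct pieces $V,V'$ we have $U'_m=(U'_m\setminus V)\cup(U'_m\setminus V')$. So for each $m$, at most one piece $V$ leaves $U'_m\setminus V$ non-rich. Let $V_n$ be a piece outside these countably many exceptions.

Finally, combine maps witnessing the richness of the sets $V_n$, and extend by a constant. The resulting Borel map witnesses (M\*). ∎

Now let $I$ be a left-invariant σ-ideal with (M) on a Polish group $G$. Countably many left translates of any nonempty open set $U$ cover the rich set $G$. One of them is rich, so by invariance $U$ is rich. Proposition 14 proves Theorem 4. ∎

Theorem 4 answers Problem 6.4(2) of [BRS], on $\mathbb Z^\omega$, negatively. Proposition 14 answers Problem 6.4(1) positively: the Mycielski ideal on $\omega^\omega$ has (M\*), because [BRS, Section 6] shows that every nonempty open set is rich for it.
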